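# The sharp constant relating Brownian exit times to the first Dirichlet eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ we determine the supremum, over all domains, of the first Dirichlet eigenvalue times the maximal expected exit time of Brownian motion. No open set of finite measure attains it. For the $p$-th moments, $p>0$, we determine the $p$-th root of the best upper constant up to an error bounded uniformly in $d$, and we find the best lower constant exactly.

## 1. Introduction

Let $d\ge2$. For an open set $D\subset\mathbb R^d$, let $\lambda(D)$ be the bottom of the spectrum of the Dirichlet Laplacian $-\Delta_D$, and let $\tau_D$ be the exit time of standard Brownian motion. For $p>0$ put
$$\mathcal F_p(D)=\lambda(D)^p\sup_{x\in D}\mathbb E_x\tau_D^p,\qquad M_{p,d}=\sup_D\mathcal F_p(D),\qquad m_{p,d}=\inf_D\mathcal F_p(D),$$
where $D$ ranges over domains with $\lambda(D)>0$. Thus $M_{1,d}/2$ is the best constant in the inequality $\lambda(D)\|u_D\|_\infty\le \text{const}$ for the torsion function $u_D$.

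### Previous results

Improving on van den Berg and Carroll [BC], Vogt [V] proved
$$M_{1,d}\le \frac d4+\frac12\sqrt{5\left(1+\tfrac14\log2\right)}\,\sqrt d+2 .$$
The coefficient of $\sqrt d$ is about $1.211$. The ball gives only $\mathcal F_1=d/4+O(d^{1/3})$, so the order of the second term was left open.

Bañuelos, Mariano and Wang [BMW] refined Vogt's bound. In the plane they obtained $M_{1,2}\le4.0757$, while the equilateral triangle gives $8\pi^2/27\approx2.924$. Their main theorem states that

* $M_{p,d}^{1/p}=d/4+o(d)$ for $p\ge1$, and
* $m_{p,d}\ge2^p\Gamma(p+1)$ for $p>0$, with equality for integer $p$.

They conjectured equality for all $p\ge1$. Equality for $p=1$ is due to [B] and [HLP]. Extensions of the bounds to metric measure spaces are in [MW].

Henrot, Lucardesi and Philippin [HLP, §3.1] posed the problem of finding $M_{1,d}$. They conjectured that no bounded open set is a maximizer, and proved this for $C^2$ sets at which the functional is shape differentiable.

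### New results

Throughout, $n=d-1$ and $\nu=d/2-1$. We write $j_\nu$ for the first positive zero of the Bessel function $J_\nu$.

**Theorem 1 (the sharp constant).** *Let $d\ge2$. The problem*
$$q'=\frac{1-q^2}{1+3q^2}\Big(3q^2-1-\frac{nq}{r}\Big),\qquad \lim_{r\to\infty}q(r)=\frac1{\sqrt3},\tag{1}$$
*has a unique solution on $(0,\infty)$. The equation*
$$\frac{J_{\nu+1}(R)}{J_\nu(R)}=q(R)+\frac{2R}{d}\big(1-q(R)^2\big)\tag{2}$$
*has a unique root $R\in(d/2,j_\nu)$, and*
$$\boxed{\,M_{1,d}=\frac{R^2}{d}+\frac1{1-q(R)^2}\,}$$
*Every nonempty open set of finite measure satisfies $\mathcal F_1(D)<M_{1,d}$.*

The last assertion proves the conjecture of [HLP]. As an illustration only, a non-rigorous numerical integration of (1) for $d=2$ gives $R\approx1.79$ and $M_{1,2}\approx3.32$.

**Theorem 2 (all moments in high dimensions).** *Let $-\alpha=-1.01879\ldots$ be the first zero of $\mathrm{Ai}'$. For every fixed $p>0$, as $d\to\infty$,*
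$$M_{p,d}^{1/p}=\frac d4+\frac{\sqrt{\pi d}}2+\frac{\sqrt\pi\,\alpha^2}{2^{7/3}}\,d^{1/6}+O_p(1).$$

So the second term has order $\sqrt d$, with coefficient $\sqrt\pi/2\approx0.886$, and balls are not optimal to second order.

**Theorem 3 (the lower constant).** *For all $p>0$ and $d\ge2$, $m_{p,d}=2^p\Gamma(p+1)$.*

This proves the conjecture of [BMW] and extends it to $0<p<1$. We do not determine $M_{p,d}$ exactly for $p\ne1$.

### Method and conventions

We construct a radial measure $V\ge0$ for which $-\Delta+V$ has a Green function $g$, a torsion function $u$ and a positive eigenfunction $\phi$ satisfying $gu\ge\phi^2$, with equality on the support of $V$. An integral identity then compares the Green function of an arbitrary domain with $g$. Finely perforated domains approximating $V$ show that the resulting bound is sharp.

We use the Brownian motion $X$ with generator $\Delta$, whose exit time is $T_D=\tau_D/2$. Then $u_D(x)=\mathbb E_xT_D=\int G_D(x,y)\,dy$. We write $r=|x|$ and $B_\rho=\{r<\rho\}$, and identify radial functions with their profiles.

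We use two published results.

**(T) Vogt's tail bound** [V, Theorem 2.1]. If $\lambda(D)\ge1$ and $0<\varepsilon\le1$, then for all $x\in D$ and $t\ge0$,
$$\mathbb P_x(T_D>t)\le2^{1/4}\Big(\frac{1+\varepsilon^{-1/2}}2\Big)^{d/2}e^{-(1-\varepsilon)t}.$$

**(H) Approximation by perforated domains** [DMo, DMa]. Let $\Omega\subset\mathbb R^d$ be a ball, $d\ge2$. Let $V\ge0$ be a Radon measure on $\Omega$ that vanishes on sets of zero capacity. Let $H$ be the operator with form $\int|\nabla v|^2+\int v^2\,dV$ on $H^1_0(\Omega)\cap L^2(V)$. Then there are open sets $D_k\subset\Omega$ such that $(-\Delta_{D_k})^{-1}\to H^{-1}$ strongly on $L^2(\Omega)$, functions being extended by zero.

By self-adjointness and Rellich's theorem, this convergence holds in operator norm. Hence $\lambda(D_k)\to\inf\sigma(H)$, and the semigroups converge for each $t>0$.

## 2. The differential equation

**Lemma 1.** *Problem (1) has a unique solution. It satisfies $1/\sqrt3<q<1$, $q'<0$, and*
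$$1-q(n/2+s)\le \frac sn+\sqrt{\frac2{3n}}\qquad(s\ge0).\tag{3}$$

*Proof.* Let $Q(r)$ be the positive root of $3Q^2-1-nQ/r=0$. Then $Q'<0$ and $Q\to1/\sqrt3$ at infinity.

Let $q_k$ solve the differential equation with $q_k(k)=1/\sqrt3$, and continue it to the left. While $1/\sqrt3\le q_k<\min(1,Q)$ we have $q_k'<0$. The solution cannot reach the constant solution $1$. Nor can it reach $Q$: at a contact point $(q_k-Q)'=-Q'>0$, which would give $q_k>Q$ just to the right. So $q_k$ exists on $(0,k]$.

The $q_k$ increase with $k$. Their limit $q$ solves (1) and satisfies $1/\sqrt3<q\le\min(1,Q)$. The last inequality is strict for the same two reasons, so $q'<0$.

The $q$-derivative of the right side of (1) tends to $2/\sqrt3>0$ as $(r,q)\to(\infty,1/\sqrt3)$. Hence the distance between two solutions of (1) is eventually nondecreasing. It also tends to zero, so the solutions coincide.

To prove (3), write $r=n/2+s$, $\epsilon=1-q$ and $\eta=\epsilon-s/n$. For $s\ge0$,
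$$1+\frac{nq}r-3q^2=\epsilon(1+3q)-\frac{2qs}r\ge4q\eta.\tag{4}$$
Wherever $\eta\ge0$, it follows that
$$\eta'\ge\frac{4q(1+q)}{1+3q^2}\,\epsilon\eta-\frac1n\ge\frac32\eta^2-\frac1n .$$
If $\eta$ exceeded $\sqrt{2/(3n)}$ at some point, it would increase from then on. But $\eta\to-\infty$. ∎

Define
$$U=\frac1{2(1-q^2)},\qquad \mu(r,z)=\frac{2r}d(1-z^2)+\frac{2z}{1+3z^2}\Big(3z^2-1-\frac{nz}r\Big).$$
Since $U'/U=2qq'/(1-q^2)$, equation (1) gives
$$\frac{U'}U=\frac{2q}{1+3q^2}\Big(3q^2-1-\frac{nq}r\Big),\qquad \frac{U'}U+\frac r{dU}=\mu(r,q),\tag{5}$$
and
$$q'+2q\frac{U'}U=3q^2-1-\frac{nq}r.\tag{6}$$

**Lemma 2.** *If $r\ge d/2$ and $q(r)\le z<1$, then $\dfrac nr<\dfrac{4z}{1+z^2}$ and $\mu(r,z)>0$.*

*Proof.* Here $s=r-n/2\ge1/2$. Multiplying (3) by $n\epsilon$ gives
$$n\epsilon^2\le\epsilon s+\epsilon\sqrt{2n/3}\le\epsilon s+\tfrac12n\epsilon^2+\tfrac13 .$$
Since $\epsilon<1-1/\sqrt3<4/9$, we obtain $n\epsilon^2\le s(2\epsilon+4/3)<4qs$. Therefore
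$$4qr-n(1+q^2)=4qs-n\epsilon^2>0.$$
As $4z/(1+z^2)$ increases on $(0,1)$, the first claim follows. Inserting it in the definition of $\mu$ gives
$$\mu(r,z)>2(1-z^2)\Big(\frac rd-\frac z{1+z^2}\Big)>0.\qquad∎$$

Put $b=J_{\nu+1}/J_\nu=-(\log(r^{-\nu}J_\nu))'$. We have the classical expansion $b(r)=\sum_k 2r/(j_{\nu,k}^2-r^2)$ over the positive zeros of $J_\nu$. So $b$ increases from $0$ to $\infty$ on $(0,j_\nu)$. Also
$$b'=1+b^2-nb/r,\qquad b(r)\sim r/d\quad(r\to0).$$
At a first point $r<d/2$ with $b=2r/d$ we would have $b'<2-2n/d=2/d$, which is impossible. Hence
$$j_\nu>d/2,\qquad b(r)\le2r/d\quad\text{for }0<r\le d/2.\tag{7}$$

**Lemma 3.** *Equation (2) has exactly one root in $(d/2,j_\nu)$.*

*Proof.* Put $\ell=r/(dU)$ and $E=b-q-\ell$, so that (2) reads $E(R)=0$. By (7), $E\le q^2-q<0$ at $r=d/2$. Also $E\to\infty$ as $r\to j_\nu$. At a zero of $E$, equations (5), (6) and Lemma 2 give
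$$E'=1+(q+\ell)^2-\frac{nq}r-\frac1U-q'+\ell\frac{U'}U=(2q+\ell)\Big(\ell+\frac{U'}U\Big)>0 .$$
So there is exactly one zero. ∎

## 3. The extremal potential

Set
$$q_0=q(R),\qquad \mu_0=\mu(R,q_0)>0,\qquad C=\frac{R^2}{2d}+U(R).$$
The formula in Theorem 1 says that $M_{1,d}=2C$.

Define positive continuous radial functions
$$u=\begin{cases}C-\dfrac{r^2}{2d},&r\le R,\\[2mm] U(r),&r\ge R,\end{cases}\qquad 
\phi=\begin{cases}c_0\,r^{-\nu}J_\nu(r),&r\le R,\\[1mm] \phi(R)\dfrac{U(r)}{U(R)}\exp\Big(-\displaystyle\int_R^rq\Big),&r\ge R,\end{cases}$$
where $c_0>0$ is chosen below. Put
$$\theta=\frac{u'}u-\frac{\phi'}\phi,\qquad\Psi=\frac{\phi^2}u.$$
Then $\theta=b-r/(du)$ for $r<R$ and $\theta=q$ for $r>R$. By (2), $\theta$ is continuous at $R$. For $r\ne R$, direct differentiation gives
$$\frac{\Psi'}\Psi=\frac{u'}u-2\theta,\qquad \frac{\Delta\Psi}\Psi=2\theta^2+2\frac{\Delta\phi}\phi-\frac{\Delta u}u.\tag{8}$$

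Let $g=\Psi$ for $r\ge R$. For $0<r<R$, let $g$ be the radial harmonic function with $g(R)=\Psi(R)$ and $g'(R-)=\Psi'(R-)<0$. In $B_R$, this is a positive multiple of the fundamental solution plus a constant. Choose $c_0$ so that $-\Delta g=\delta_0$ in $B_R$.

By (5), $u'/u$ jumps by $\mu_0$ at $R$. Since $\theta$ is continuous, $\phi'/\phi$ and $g'/g$ have the same jump.

**Lemma 4.** *The function $W=\Delta g/g$ is positive and bounded on $(R,\infty)$ and tends to $4/3$. With*
$$V=W\,1_{\{r>R\}}\,dx+\mu_0\,\mathcal H^{d-1}|_{\partial B_R},$$
*the following hold in the sense of distributions:*
$$(-\Delta+V)g=\delta_0,\qquad(-\Delta+V)\phi=\phi,\qquad(-\Delta+V)u=1.\tag{9}$$
*Moreover $g$ is positive and decreasing, and $\int_{\mathbb R^d}g=C$.*

*Proof.* For $r>R$ put
$$\gamma=-\frac{g'}g=2q-\frac{U'}U=\frac{4q+2nq^2/r}{1+3q^2}.$$
The last expression has negative partial derivative in $r$. Its partial derivative in $q$ is $4(1+nq/r-3q^2)/(1+3q^2)^2$, which is positive because $q'<0$. Hence $\gamma'<0$. By Lemma 2,
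$$\gamma-\frac nr=\frac{4q-(n/r)(1+q^2)}{1+3q^2}>0.\tag{10}$$
So $W=-\gamma'+\gamma(\gamma-n/r)>0$. At infinity $\gamma\to2/\sqrt3$ and $\gamma'\to0$. Thus $W\to4/3$ and $g$ decays exponentially.

For $r>R$ we have $\phi'/\phi=q-\gamma$, so (6) gives
$$\frac{\Delta\phi}\phi=W+q'+q^2-2q\gamma+\frac{nq}r=W-1.$$
Then (8) gives $\Delta u/u=W-2(1-q^2)=W-1/u$. This proves (9) for $r>R$. In $B_R$ it holds by construction, and the common jump $\mu_0$ accounts for the surface term.

Finally, the field $g\nabla u-u\nabla g$ is continuous across $\partial B_R$ and has divergence $-g$ away from the origin. Its flux through $\partial B_\rho$ tends to $u(0)=C$ as $\rho\to0$, and to $0$ as $\rho\to\infty$. Hence $\int g=C$. ∎

**Lemma 5.** *We have $gu\ge\phi^2$, with equality for $r\ge R$.*

*Proof.* In $B_R$, (8) reads $\Delta\Psi=Z\Psi$, where
$$Z=2\theta^2-2+1/u.$$
It suffices to prove $Z<0$ on $(0,R)$. Indeed, $r^n(g-\Psi)'$ then increases to $0$ at $R$, so $g-\Psi$ decreases to $0$.

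First we show $\theta>0$. We have
$$(r^nu\phi\theta)'=r^n\phi(u-1).\tag{11}$$
Since $u$ decreases, this derivative can change sign only from positive to negative. The function $r^nu\phi\theta$ vanishes at $0$ and is positive at $R$. So $\theta>0$ on $(0,R]$.

For $r\le d/2$, (7) gives
$$0<\theta\le\frac{2r}d\Big(1-\frac1{2u}\Big)\le1-\frac1{2u}<1.$$
Hence $\theta^2<1-1/(2u)$, that is, $Z<0$.

On $[d/2,R]$, (5) and Lemma 2 give $(U-u)'=U\mu(r,q)>0$. So $u\ge U$ there. At a zero of $Z$ in this interval, $u=1/(2(1-\theta^2))$, and therefore $q\le\theta<1$. At such a point put $\ell=r/(du)=2r(1-\theta^2)/d$. Using $b=\theta+\ell$ in (11), we get
$$\theta'=1-\frac1u+\theta\Big(\theta+2\ell-\frac nr\Big)=3\theta^2-1-\frac{n\theta}r+2\theta\ell.$$
Consequently, by Lemma 2,
$$Z'=4\theta\theta'+\frac\ell u=2(1+3\theta^2)\,\mu(r,\theta)>0.$$
Here derivatives at $R$ are taken from the left. Thus $Z$ has at most one zero in $[d/2,R]$. Since $Z(R)=0$ and $Z(d/2)<0$, the proof is complete. ∎

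## 4. Proof of Theorem 1

### 4.1. The upper bound

Define
$$f=\frac\phi g,\qquad h=\frac ug-f^2,\qquad\beta=2g\,(f^2-|\nabla f|^2).$$
The functions $f$ and $h$ are $C^1$ away from the origin and tend to $0$ there. By Lemma 5, $h\ge0$, and $h=0$ outside $B_R$. We have
$$g^2\nabla h=g\nabla u-u\nabla g-2f\,(g\nabla\phi-\phi\nabla g).$$
Hence (9) gives, away from the origin,
$$\operatorname{div}(g^2\nabla h)=(\beta-1)g,\qquad\text{and}\qquad \lim_{\rho\to0}\int_{\partial B_\rho}g^2h'=C.\tag{12}$$
The function $\beta g$ is integrable at the origin: it is $O(r^{-2})$ for $d\ge3$ and $O((r\log r)^{-2})$ for $d=2$. From (12) and $\int g=C$ we obtain
$$\beta=1\ \text{ for }r>R,\qquad\int_{\mathbb R^d}\beta g=0.\tag{13}$$

**Proposition 6.** *Let $D$ be a bounded smooth domain with $0\in D$ and $\lambda(D)\ge1$. Put $G=G_D(0,\cdot)$ and $w=G/g$. Then*
$$\int_D\beta g\,w^2\le0\tag{14}$$
*and*
$$\int_Dg\,w^2\le C.\tag{15}$$

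*Proof.* The function $G-g$ is harmonic near $0$. Hence $w\to1$ and $|\nabla w|=O(r^{1-d}g^{-2})$ at the origin. In particular $\nabla w\in L^2(D)$ and $fG=\phi w\in H^1_0(D)$.

In $D\setminus\{0\}$ we have the identity familiar from Agmon's method [A]:
$$|\nabla(fG)|^2=G^2|\nabla f|^2+\operatorname{div}(f^2G\nabla G).$$
Integrate it over $D\setminus B_\rho$ and let $\rho\to0$. There is no boundary contribution, because $G=0$ on $\partial D$ and $f^2G\to0$ at the origin. Therefore
$$\int_D\beta gw^2=2\int_D\big((fG)^2-|\nabla(fG)|^2\big)\le0.$$

Next consider the field
$$\mathbf F=g^2\big(w^2\nabla h-h\nabla(w^2)\big).$$
It is continuous and piecewise smooth on $\overline D\setminus\{0\}$. It vanishes on $\partial D$ and outside $B_R$. In $D\cap B_R\setminus\{0\}$ both $g$ and $G$ are harmonic, so $\operatorname{div}(g^2\nabla w)=0$ there. By (12), almost everywhere in $D$,
$$\operatorname{div}\mathbf F=(\beta-1)gw^2-2hg^2|\nabla w|^2.$$
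The flux of $\mathbf F$ through $\partial B_\rho$ tends to $C$ as $\rho\to0$. This follows from (12), since $w\to1$, $h\to0$ and $g^2|\nabla w|=O(r^{1-d})$. The divergence theorem now gives
$$\int_Dgw^2=C+\int_D\beta gw^2-2\int_Dhg^2|\nabla w|^2.$$
By (14) and $h\ge0$, the right side is at most $C$. ∎

Since $G=gw\le\frac12g(w^2+1)$, inequality (15) yields
$$u_D(0)\le C-\frac12\int_{\mathbb R^d\setminus D}g.\tag{16}$$
This extends to every open set $D\ni0$ with $\lambda(D)\ge1$: exhaust the component containing $0$ by bounded smooth domains and use monotone convergence. Translation and scaling now give $M_{1,d}\le2C$.

Suppose that $\lambda(D)=1$ and $|D|=|B_\rho|<\infty$. Apply (16) to the translates of $D$. Since $g$ is positive and radially decreasing,
$$\mathcal F_1(D)\le2C-\int_{\{r>\rho\}}g<2C.$$

### 4.2. Sharpness

Fix $L>R$, and let $H=-\Delta+V$ on $B_L$ with Dirichlet boundary conditions. The measure $V$ vanishes on sets of zero capacity. By (9), for $v\in C_c^\infty(B_L)$,
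$$\int|\nabla v|^2+\int v^2\,dV-\int v^2=\int\phi^2|\nabla(v/\phi)|^2\ge0.$$
So $\inf\sigma(H)\ge1$.

Let $\psi$ be the radial solution of $(-\Delta+V)\psi=0$ that equals $1$ in $B_R$. It is nondecreasing. Since $W\to4/3$, we have $(r^n\psi')'\ge r^n$ for large $r$, and so $\psi\to\infty$. By (9),
$$H^{-1}1=u-\frac{u(L)}{\psi(L)}\,\psi.$$

Take the sets $D_k$ given by (H). Then $\lim\lambda(D_k)\ge1$ and $u_{D_k}\to H^{-1}1$ in $L^2$. Therefore
$$\liminf_k\mathcal F_1(D_k)\ge2\|H^{-1}1\|_\infty\ge2C-\frac{2u(L)}{\psi(L)}.$$
Each component of $D_k$ has first eigenvalue at least $\lambda(D_k)$. So $\mathcal F_1(D_k)\le M_{1,d}$ even if $D_k$ is disconnected. As $u$ is bounded, letting $L\to\infty$ gives $M_{1,d}\ge2C$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $d$ is large, and implied constants are independent of $d$ and $D$. Let $j'_\nu\in(\nu,j_\nu)$ be the first positive zero of $J'_\nu$. We use the classical expansions [DLMF, §10.21(vii)]
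$$j_\nu=\nu+O(\nu^{1/3}),\qquad j'_\nu=\nu+\alpha(\nu/2)^{1/3}+O(\nu^{-1/3}).$$
In particular $s_0:=R-n/2$ is positive and $O(d^{1/3})$.

### 5.1. The first moment

Use the variable $s=r-n/2\ge0$. By (5) and the identity in (4), $U'=-P+SU$, where
$$P=\frac{q(1+3q)}{(1+q)(1+3q^2)},\qquad S=\frac{4q^2}{1+3q^2}\cdot\frac sr.$$
We have $S\ge4s/(9n)$ for $s\le n$, and $S\ge4/9$ for $s\ge n$. Since $U$ is bounded at infinity,
$$U(n/2+s)=\int_s^\infty P(t)\exp\Big(-\int_s^tS\Big)dt.$$

Put $e(t)=t/n+n^{-1/2}$. By (3), for $0\le t\le n$,
$$P(t)=\tfrac12+O(e(t)),\qquad S(t)=\frac{2t}n\big(1+O(e(t))\big).$$
Let $0\le s\le\sqrt n$. For $s\le t\le n$, the integrand differs from $\frac12e^{-(t^2-s^2)/n}$ by
$$O\Big(e(t)\,(1+t^2/n)\exp\big(-2t^2/(9n)\big)\Big).$$
This error has integral $O(1)$. The range $t>n$ contributes an exponentially small amount. Taking $s=s_0$, we get
$$U(R)=\frac12e^{s_0^2/n}\int_{s_0}^\infty e^{-t^2/n}dt+O(1)=\frac{\sqrt{\pi d}}4\Big(1+\frac{s_0^2}d\Big)-\frac{s_0}2+O(1).\tag{17}$$
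Since $R^2/(2d)=d/8+s_0/2+O(1)$, it follows that
$$C=\frac d8+\frac{\sqrt{\pi d}}4+\frac{\sqrt\pi\,s_0^2}{4\sqrt d}+O(1).\tag{18}$$

It remains to estimate $s_0$. By (17), $1-q_0^2\asymp d^{-1/2}$. So (2) gives $b(R)=1+O(d^{-1/2})$. The function $y=rJ_\nu'/J_\nu=\nu-rb$ therefore satisfies $y(R)=O(\sqrt d)$, and $y(j'_\nu)=0$. Bessel's equation gives
$$y'=\frac{\nu^2-r^2-y^2}r\le-(r-\nu)\qquad\text{on }[\nu,j_\nu).$$
Hence $|(R-\nu)^2-(j'_\nu-\nu)^2|\le2|y(R)|$, and so
$$s_0^2=\alpha^2(d/4)^{2/3}+O(\sqrt d).$$
Substituting in (18) proves Theorem 2 for $p=1$.

### 5.2. Time spent outside a ball

Let $\chi$ be the indicator function of $\{r\ge\nu\}$.

**Lemma 7.** *If $0\in D$ and $\lambda(D)\ge1$, then*
$$\int\chi\,G_D(0,\cdot)\le C-\frac\nu4+O(1).$$

*Proof.* By exhaustion we may assume that $D$ is bounded and smooth. Write $G=G_D(0,\cdot)$, extended by zero. Let $\Phi$ be the Newtonian kernel. Then $G\le\Phi$ and $\int_{B_\rho}\Phi=\rho^2/(2(d-2))$.

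In $B_R$ we have $g=\Phi-k_0$ for a constant $k_0$. Put
$$K=\frac{\Phi(R)}{g(R)}=-\frac R{d-2}\,\frac{g'(R-)}{g(R)}=\frac R{d-2}\big(q_0+b(R)\big).$$
By (10), $-g'(R-)/g(R)=\gamma(R)+\mu_0>n/R$. So $K>1$. By (2),
$$q_0+b(R)=2-(1-q_0)^2+(2R/d-1)(1-q_0^2)=2+O(1/d).$$
Thus
$$K=1+O(d^{-2/3}),\qquad0<k_0<\Phi(R),\qquad g\le\Phi\le Kg\ \text{ in }B_R.$$

We next bound $\beta=2gf^2\big(1-(f'/f)^2\big)$ in $B_R$. There
$$\frac{f'}f=-\frac{g'}g-b\ge\frac{d-2}r-b(r).$$
For $r\le\nu$ this is at least $1$ by (7), so $\beta\le0$. For $\nu<r<R$ it is at least
$$\frac{d-2}R-b(R)=\frac{q_0+b(R)}K-b(R)=q_0-O(d^{-2/3}).$$
In the same range Lemma 5 gives $gf^2\le u\le U(R)+O(d^{1/3})$. Since $2U(R)(1-q_0^2)=1$ and $U(R)\asymp\sqrt d$, we conclude that $\beta\le1+\delta$ on $(\nu,R)$, with $0\le\delta=O(d^{-1/6})$.

Put $v=G/(Kg)$, so that $0\le v\le1$ in $B_R$. By (13) and (14),
$$\int\chi(v-1)g\le\int\Big[\chi(v-1)+\frac\beta2(1-v^2)\Big]g.$$
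We estimate the bracket in three regions.

* For $r<\nu$ it is nonpositive.
* For $r>R$ it equals $-\frac12(v-1)^2$.
* For $\nu<r<R$ it is at most $\delta(1-v)-\frac12(1-v)^2\le\delta^2/2$.

Since $\int_{\{\nu<r<R\}}\Phi=O(d^{1/3})$, the right side is at most $O(1)$. Therefore $\int\chi G\le K\int\chi g+O(1)$.

Finally, $\int\chi g=C-\nu/4+k_0|B_\nu|$, and
$$k_0|B_\nu|\le\Phi(R)|B_R|=\frac{R^2}{d(d-2)}=O(1).$$
By (18), $C-\nu/4=O(\sqrt d)$. So replacing $K$ by $1$ costs only $o(1)$. ∎

### 5.3. All moments

Let $\lambda(D)=1$, and translate the starting point to $0$. Put $Y=\max(T_D,T_{B_\nu})$. Pathwise,
$$Y\le\int_0^\infty1_{B_\nu}(X_t)\,dt+\int_0^{T_D}\chi(X_t)\,dt.$$
The first term has mean $\int_{B_\nu}\Phi=\nu/4$. So Lemma 7 gives
$$\mathbb EY\le C+O(1).\tag{19}$$

Both $D$ and $B_\nu$ have $\lambda\ge1$. Applying (T) to each with $\varepsilon=1-d^{-1/2}$ gives
$$\mathbb P\big(Y>d/8+z\sqrt d\big)=O(e^{-z})\qquad(z\ge0).$$
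The exit time $T_{B_\nu}$ has mean $\nu^2/(2d)=d/8+O(1)$ and variance $\nu^4/(2d^2(d+2))=O(d)$. Hence $\mathbb E(d/8-Y)_+^2=O(d)$.

Fix $p\ge2$ and put $\xi=8Y/d$. These estimates show that
$$\mathbb E(\xi-1)^2+\mathbb E(\xi-1)_+^p=O_p(1/d).$$
Taylor's formula gives, for $\xi\ge0$,
$$\xi^p\le1+p(\xi-1)+c_p\big((\xi-1)^2+(\xi-1)_+^p\big).$$
By (19) and Bernoulli's inequality,
$$\mathbb E\xi^p\le1+p(8C/d-1)+O_p(1/d)\le(8C/d)^p+O_p(1/d).$$

Write $N_p=M_{p,d}^{1/p}$, so that $N_1=2C$. Since $T_D\le Y$ and $8C/d\to1$, we have shown that
$$N_p\le N_1\big(1+O_p(1/d)\big)\qquad(p\ge2).$$
By Jensen's inequality $N_p$ is nondecreasing in $p$. Hence $N_p=N_1+O_p(1)$ for all $p\ge1$.

For $0<p<1$, Hölder's inequality gives $N_1\le N_p^{\vartheta}N_2^{1-\vartheta}$ with $\vartheta=p/(2-p)$. Therefore
$$N_1\big(1-O_p(1/d)\big)\le N_p\le N_1.$$
Together with §5.1, this proves Theorem 2. ∎

## 6. Proof of Theorem 3

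The bound $m_{p,d}\ge2^p\Gamma(p+1)$ is in [BMW, Theorem 1.1]. For the converse we approximate a constant potential, as [HLP] did for $p=1$, and control the whole survival function.

Apply (H) with $\Omega=B_L$ and $V=dx$. Then $\lambda(D_k)\to1+j_\nu^2/L^2$. For each $t>0$, the functions $v_k(t,x)=\mathbb P_x(T_{D_k}>t)$ converge in $L^2$ to $e^{-tH}1$, and $e^{-tH}1\le e^{-t}$. Domination by the free heat semigroup gives, for $s>0$,
$$v_k(t+s,\cdot)\le e^{s\Delta}v_k(t,\cdot)\le e^{-t}+(8\pi s)^{-d/4}\,\|v_k(t,\cdot)-e^{-tH}1\|_2.$$
Since $s$ can be arbitrarily small,
$$\limsup_k\,\sup_xv_k(t,x)\le e^{-t}\qquad\text{for every }t>0.$$

All these functions are bounded by $\sup_x\mathbb P_x(T_{B_L}>t)$, which decays exponentially in $t$. By the reverse Fatou lemma,
$$\limsup_k\,\sup_x\mathbb E_xT_{D_k}^p\le\int_0^\infty pt^{p-1}e^{-t}\,dt=\Gamma(p+1).$$

Some component of the bounded set $D_k$ has first eigenvalue $\lambda(D_k)$. Passing to that component does not increase exit times. Thus
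$$m_{p,d}\le2^p\Gamma(p+1)\big(1+j_\nu^2/L^2\big)^p.$$
Letting $L\to\infty$ completes the proof. ∎
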